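\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\der}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Frobenius like structures of arbitrary arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Varchenko stated three conjectures on the Frobenius like structure of a family of weighted arrangements with translated hyperplanes, and proved them for generic families. We decide all three for every family. The identity element of the algebra of functions on the critical set is always a polynomial section, given by an explicit formula. The other two conjectures hold exactly for generic families.

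We prove replacements for these two conjectures. We construct polynomial flat sections at the conjectured levels, and we construct potentials for arrangements without normal crossings. As an application we obtain potentials for the Gaudin model of every simple Lie algebra.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

Let $\A(z)$, $z\in\C^n$, be the arrangement of hyperplanes $f_j=z_j+g_j(t)=0$ in $\C^k$, with unbalanced weights $a_1,\dots,a_n$ of sum $|a|$. Its hypergeometric integrals take values in a space $\Sing V$ and solve the Gauss-Manin equations $\kappa\,\der_jI=K_j(z)I$, where $\der_j=\der/\der z_j$. The same space is canonically isomorphic to the algebra $A(z)$ of functions on the critical set of $\Phi=\sum a_j\log f_j$. Under this isomorphism $K_j$ becomes multiplication by $p_j=a_j/f_j$. Let $\{1\}(z)\in\Sing V$ be the identity element and $(\,,\,)_z$ the residue form. Three conjectures about these objects are stated in \cite{V2}, under the numbers 3.8, 3.7 and 3.14.

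\smallskip\noindent
$\bullet$ {\it Conjecture A.} The function $\{1\}(z)$ is a homogeneous polynomial of degree $k$.

\smallskip\noindent
$\bullet$ {\it Conjecture B.} For $0\le r<k$, every partial derivative $I$ of $\{1\}$ of order $r$ satisfies
\begin{equation}\label{B}
\frac{|a|}{k-r}\,\der_jI=K_jI,\qquad j=1,\dots,n.
\end{equation}

\noindent
$\bullet$ {\it Conjecture C.} There is a function $\tilde P(z)$ such that for all $m_0,\dots,m_{2k}$,
\begin{equation}\label{C}
\der_{m_0}\cdots\der_{m_{2k}}\tilde P=(-1)^k(p_{m_0}\cdots p_{m_{2k}},1)_z .
\end{equation}

The main result of \cite{V2} is a proof of the conjectures for {\it generic} families, those in which any $k$ of the functions $g_j$ are independent. For non-generic families, Hertling and Varchenko \cite{HV} and Prudhom and Varchenko \cite{PV} solved a part of system \eqref{C}: the equations in which both $g_{m_1},\dots,g_{m_k}$ and $g_{m_{k+1}},\dots,g_{m_{2k}}$ are bases. These papers assume that $\A(z)$ has normal crossings, which excludes the arrangements of the Gaudin model. Mukhin and Varchenko \cite{MV} found potentials for the Gaudin model on tensor powers of the vector representation of $\mathfrak{sl}_2$ and expected the same for $\mathfrak{sl}_N$. A formula for the identity element of a non-generic arrangement is asked for in \cite{V3}. As far as we know, the three conjectures have remained open for non-generic families.

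Our main result is Theorem \ref{main}. {\it For every family with $A(z)\ne0$ and all unbalanced weights, Conjecture A is true, and each of Conjectures B and C is true if and only if the family is generic.} After the preliminaries of Section \ref{S2}, this is proved in Section \ref{S3}. The identity element is
\[
(Y\La^{-1})^k\,1,
\]
where $\La$ is the weighted Laplacian of the matroid of the family and $Y$ is a truncated multiplication by $\sum z_jp_j$. The formula also holds for fibers without normal crossings.

Section \ref{S4} replaces Conjecture B. Shifting the Laplacians in this formula, we obtain polynomial solutions of \eqref{B} for any family with nonresonant weights (Theorem \ref{blocks}). For generic families they are the derivatives of $\{1\}$. We also determine, for positive weights, when $\{1\}$ satisfies just the equations with $r=0$ (Theorem \ref{first}). For complex weights we show only that these equations fail, for a non-generic family, outside a proper algebraic set of weights. We do not determine that set.

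Section \ref{S5} replaces Conjecture C. We remove the assumption of normal crossings from the theorem of \cite{PV}. For every weighted arrangement in which the projection to singular vectors is defined, the matrix elements of the Hamiltonians are derivatives of order $2k+1$ of one function (Theorem \ref{pot}). This gives potentials for the Gaudin model of any simple Lie algebra on any tensor product of finite-dimensional irreducible modules (Corollary \ref{gaudin}).

\section{Arrangements}\label{S2}

\subsection{A family of translated hyperplanes}
Let $J=\{1,\dots,n\}$ and let $g_j$, $j\in J$, be nonzero linear functions spanning $(\C^k)^*$. They define a matroid $M$ on $J$. Independent sets, bases, circuits, flats and closures $\cl$ refer to $M$. A flat is {\it cyclic} if it is a union of circuits; the empty flat is cyclic. A circuit is {\it small} if it has at most $k$ elements. Thus the family is generic if and only if there are no small circuits. The family is {\it connected} if $M$ is connected. Every family is a product of connected ones.

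We assume throughout that every $j\in J$ lies in a circuit. If $j$ lies in none, the critical point equations imply $a_j/f_j=0$, so that $A(z)=0$ and the conjectures are empty.

For $I\subset J$ put $a(I)=\sum_{i\in I}a_i$, $a_I=\prod_{i\in I}a_i$, $p_I=\prod_{i\in I}p_i$, $\der_I=\prod_{i\in I}\der_i$. For every circuit $C$ fix a nontrivial relation $\sum_{i\in C}\la_i^Cg_i=0$, put $\la_j^C=0$ for $j\notin C$, and set
\[
s=s_C=|C|-1,\qquad \la_C=\prod_{i\in C}\la_i^C,\qquad f_C=\sum_i\la_i^Cz_i=\sum_i\la_i^Cf_i .
\]
The discriminant $\Delta$ is the union of the pairwise distinct hyperplanes $f_C=0$. The arrangement $\A(z)$ has normal crossings exactly when $z\notin\Delta$.

\subsection{Flags}
In this subsection and the next two, $a\in\C^n$ is arbitrary. Let $V^r$ be the space of $r$-flags of $\A(z)$, $z\notin\Delta$. It has a basis $F_I$ labeled by independent $r$-element sets. The symbol $F_I$ is skew-symmetric in the elements of $I$ and is zero if $I$ is dependent. We view $v\in V^r$ as a linear function on the exterior algebra with generators $e_j$, $j\in J$, so that $v=\sum v(e_I)F_I$. For a flat $G$, let $V_G$ be the span of the $F_I$ with $\cl I=G$. The contravariant form is $S(u,v)=\sum_Ia_Iu(e_I)v(e_I)$. Define
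\[
\eps_jF_I=F_{j,I},\qquad(\iota_jv)(e)=v(e_je),\qquad d=\sum_j\eps_j,\qquad\delta=\sum_ja_j\iota_j .
\]
Then $d^2=\delta^2=0$ and $S(\eps_ju,v)=a_jS(u,\iota_jv)$. We write $V=V^k$ and $\Sing V=\ker\delta|_V$.

Let $b$ be the odd derivation of the exterior algebra with $be_j=1$. For a circuit $C=(i_0,\dots,i_s)$, let $M/C$ be the matroid of the restrictions of $g_j$, $j\notin\cl C$, to the subspace $\{g_i=0,\ i\in C\}$. For $v\in V^r$ define an $(r-s)$-flag $v_C$ of $M/C$ and a vector $L_Cv\in V^r$ by
\[
v_C(e_U)=v\big((be_C)\,e_U\big),\qquad L_Cv=\sum_Uv_C(e_U)\sum_{l=0}^s(-1)^la_{i_l}F_{C-i_l,U}.
\]
Here $U$ runs over the independent $(r-s)$-element sets of $M/C$. Put
\[
K_j=\sum_C\frac{\la^C_j}{f_C}L_C,\qquad N=\sum_jz_jK_j=\sum_CL_C .
\]
For $r=k$ the $K_j$ are the Gauss-Manin operators of \cite[Section 3.5]{V2}.

\subsection{Laplacian}
Let $\La=d\delta+\delta d$. Part (iii) of the next lemma is known, see \cite{KRS} for unit weights and \cite{De} in general.

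\begin{lem}\label{lap}
\begin{enumerate}
\item[(i)] We have $(dv)_C=(-1)^sd(v_C)$, $(\delta v)_C=(-1)^s\delta(v_C)$, and $S(L_Cu,v)=a_CS(u_C,v_C)$.
\item[(ii)] We have $\La=|a|-N$. The operator $N$ commutes with $d$, $\delta$ and all $L_C$.
\item[(iii)] Every eigenvalue of $N$ on $V^r$ equals $a(G)$ for a cyclic flat $G$ of rank at most $r$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) For independent $I$ we have $(dv)(e_I)=v(be_I)$. Together with $b^2=0$ this gives the first formula. The second holds because all monomials of $(be_C)e_j$ are dependent if $j\in\cl C$. The third follows from the definition of $L_C$.

(ii) Let $I$ be independent with closure $G$. Write $I[i\to j]$ for $I$ with $i$ replaced by $j$ in the same position. Then
\[
d\delta F_I=\sum_{i\in I}\sum_{j\in J}a_iF_{I[i\to j]},\qquad
\delta dF_I=\sum_{j\notin G}\Big(a_jF_I-\sum_{i\in I}a_iF_{I[i\to j]}\Big),
\]
and hence
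\begin{equation}\label{LF}
\La F_I=a(J-G)F_I+\sum_{i\in I}\sum_{j\in G}a_iF_{I[i\to j]}.
\end{equation}
The vector $L_CF_I$ is zero unless $C$ is the circuit contained in $I\cup j$ for some $j\in G-I$. In that case it equals $a_jF_I-\sum_{i\in I}a_iF_{I[i\to j]}$. Therefore $\La+N=|a|$.

Clearly $\La$ is symmetric and commutes with $d$ and $\delta$. By (i), $S(L_C\La u,v)=S(L_Cu,\La v)$. So $\La$ commutes with $L_C$ if all $a_j\neq0$, and then for all $a$ by continuity.

(iii) The operator $N$ preserves $V_G$, and its action there depends only on the restriction of $M$ to $G$. We use induction on $\rk G$. If some $j\in G$ lies in no circuit of $G$, then $\eps_j:V_{G-j}\to V_G$ is an isomorphism commuting with $N$. Otherwise $G$ is cyclic. Let $v\in V_G$ be an eigenvector. If $\delta v\ne0$, then $\delta v$ is an eigenvector of smaller degree with the same eigenvalue. If $\delta v=0$, then (ii) for the restriction of $M$ to $G$ gives $Nv=a(G)v$.
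\end{proof}

Consider the condition
\begin{equation}\label{U}
a(J-G)\ne0\quad\text{for every cyclic flat }G\ne J .
\end{equation}
Under this condition $\La$ is invertible on $V^r$ for $r<k$. Then $\pi=1-d\La^{-1}\delta$ is a projection of $V$ onto $\Sing V$ with kernel $dV^{k-1}$.

\subsection{Flags as polynomials}
Let $E=\{p\in\C^n\mid\sum p_jg_j=0\}$, and let $R=\bigoplus R_r$ be the ring of polynomial functions on $E$. The vectors $\la^C$ lie in $E$, so no $p_j$ is zero in $R$. Let $\PP=\bigoplus_{r=0}^k\PP_r\subset R$ be the span of the monomials $p_I$ with $I$ independent. Let $\nabla_C$ be the derivative along $\la^C$. For $h\in R$ put
\[
h_C=\frac{\nabla_C^{\,s}h}{s!\,\la_C},\qquad\rho_C=\sum_{i\in C}\la_i^Ca_i\,p_{C-i}.
\]
If $I$ is independent, then $(p_I)_C=p_{I-C}/\la_i^C$ when $C-I=\{i\}$, and $(p_I)_C=0$ when $|C-I|>1$.

For each flat $G$ choose a generator $\omega_G$ of the top exterior power of the span of $dg_j$, $j\in G$. Take $\omega_\emptyset=1$ and $\omega_J=dt_1\wedge\dots\wedge dt_k$. For independent $I$ define $d_I$ by $\bigwedge_{i\in I}dg_i=d_I\,\omega_{\cl I}$, and consider the surjection
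\[
\si:V^r\to\PP_r,\qquad F_I\mapsto d_Ip_I .
\]
The equations of $E$ give $\si(dV^{k-1})=0$. The relation $\sum\la_i^Cg_i=0$ shows that the number $d_U^C=(-1)^ld_{C-i_l,U}/\la^C_{i_l}$ does not depend on $l$. Consequently
\begin{equation}\label{sigC}
(\si v)_C=\sum_Uv_C(e_U)\,d_U^C\,p_U,\qquad\si L_Cv=\rho_C\,(\si v)_C .
\end{equation}
So $L_C$ descends to the operator $h\mapsto\rho_Ch_C$ on $\PP$, and $K_j$, $N$, $\La$ descend as well. We keep the same letters for them. On $\PP_k$ we have $N=|a|$.

\subsection{Canonical isomorphism}\label{can}
For any $z\in\C^n$, the Orlik-Solomon relations identify the space of $r$-flags of $\A(z)$ with
\[
W^r(z)=\{v\in V^r\mid v_C=0\ \text{ whenever }f_C(z)=0\}.
\]
(Coinciding hyperplanes are merged, and their weights are added.) By Lemma \ref{lap}, these subspaces are preserved by $d$ and $\delta$. Put $\Sing W(z)=W^k(z)\cap\Sing V$.

The critical point equations of $\Phi$ say that $(a_j/f_j)_{j\in J}\in E$. Hence there is a homomorphism $R\to A(z)$, $p_j\mapsto a_j/f_j$, which we omit from the notation. The weights are {\it unbalanced} for $\A(z)$ if every dense edge of the projective closure of $\A(z)$ has nonzero weight. Here the hyperplane at infinity has weight $-|a|$. Positive weights are unbalanced.

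\begin{thm}[\cite{V1}, {\cite[Theorem 2.16]{V3}}]\label{alpha}
Let the weights be unbalanced for $\A(z)$. Then $S$ is nondegenerate on $\Sing W(z)$, and the formula $\alpha(h)(e_B)=(h,d_B/\prod_{j\in B}f_j)_z$ defines an isomorphism $\alpha=\alpha(z):A(z)\to\Sing W(z)$. Moreover, $\alpha(\si v)=(-1)^kv$ for $v\in\Sing W(z)$.
\end{thm}

By definition $\{1\}(z)=\alpha(z)(1)$. The theorem gives
\begin{equation}\label{pair}
(\si u,\si v)_z=(-1)^kS(u,v),\qquad u\in V,\quad v\in\Sing W(z).
\end{equation}

In Sections \ref{S3} and \ref{S4} we assume, as in \cite{V2}, that the weights are unbalanced for $z\notin\Delta$. Then all $a_j\ne0$ and \eqref{U} holds. Indeed, let $G\ne J$ be a cyclic flat. The hyperplanes labeled by $G\cup\infty$ define an edge of weight $-a(J-G)$. This edge is dense, because $C\cup\infty$ is a circuit of the projective arrangement for every circuit $C\subset G$.

It follows that $\si:\Sing V\to\PP_k$ is surjective. By Theorem \ref{alpha}, both maps
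\[
\Sing V\xrightarrow{\ \si\ }\PP_k\longrightarrow A(z),\qquad z\notin\Delta,
\]
are isomorphisms. We denote the inverse of the first by $\si^{-1}$. The three spaces are nonzero, since $R$ is a domain.

\section{The identity element}\label{S3}

\subsection{Zonotopal spaces}
The space $\PP$ is the central zonotopal space of the linear forms $p_j|_E$. Their internal zonotopal space is
\[
\PP^-=\{h\in R\mid\nabla_C^{\,s_C}h=0\ \text{ for all }C\}.
\]
We use the following facts. See \cite{HR}, and \cite{AP,DP} for complex configurations.

\begin{thm}\label{zon}
\begin{enumerate}
\item[(i)] $\PP=\{h\in R\mid\nabla_C^{\,s_C+1}h=0\text{ for all }C\}$.
\item[(ii)] $R$ is the direct sum of $\PP$ and the ideal generated by the monomials $p_C$, where $C$ runs over the circuits.
\item[(iii)] The Hilbert series of $\PP^-$ is $\tau^kT_M(1/\tau,0)$, where $T_M$ is the Tutte polynomial.
\end{enumerate}
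\end{thm}

By (iii), $\dim\PP^-_{k-1}$ is the beta invariant of $M$. It is positive if $M$ is connected \cite{Cr}.

\subsection{Operators $Y_j$}
Put $y=\sum_jz_jp_j$. For $h\in\PP$ define
\[
Y_jh=p_jh-\sum_C\la_j^C\,p_C\,h_C,\qquad Yh=\sum_jz_jY_jh=yh-\sum_Cf_C\,p_C\,h_C .
\]
The sum $Y_j+K_j$ is a rational analog of quantum multiplication by a divisor on a hypertoric variety, cf.\ \cite{MS}.

\begin{lem}\label{Y}
The operators $Y_j$ map $\PP_r$ to $\PP_{r+1}$ and commute. We have $[Y_i,K_j]=[Y_j,K_i]$. If $I$ is independent and $j\notin\cl I$, then $Y_jp_I=p_jp_I$.
\end{lem}

\begin{proof}
Let $I$ be independent with closure $G$. Given $z$, choose $x\in\C^k$ with $f_i(z,x)=0$ for $i\in I$. In $R$ we have $y=\sum_jf_j(z,x)p_j$. The circuits with $(p_I)_C\ne0$ are those contained in the sets $I\cup j$, $j\in G-I$. They lie in $G$, which gives the last statement. For such a circuit $f_Cp_C(p_I)_C=f_j(z,x)p_jp_I$. Hence
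\[
Yp_I=\ell\,p_I,\qquad\ell=\sum_{j\notin G}f_j(z,x)p_j .
\]
This shows that $Y_j\PP_r\subset\PP_{r+1}$. By Theorem \ref{zon}(ii), $Y_j$ is multiplication by $p_j$ in a quotient ring of $R$. So the $Y_j$ commute.

Fix $C$ and suppose that $f_C(z)=0$. We claim that $YL_Cp_I=L_CYp_I$.

If $|C-I|=1$, then $f_i(z,x)=0$ for all $i\in I\cup C$. So $Y$ multiplies every monomial of $L_Cp_I$ by the same $\ell$. Since $C\subset G$, we have $\nabla_C\ell=0$, and the claim follows.

If $|C-I|\ge2$, then $L_Cp_I=0$, and $(\ell p_I)_C$ is proportional to $\nabla_C\ell\cdot\nabla_C^{s-1}p_I$. The second factor vanishes if $|C-I|\ge3$. If $|C-I|=2$, then either both elements of $C-I$ lie in $G$ and $\nabla_C\ell=0$, or both lie outside $G$ and $\nabla_C\ell=f_C(z)=0$. This proves the claim.

Thus the linear function $z\mapsto[Y,L_C]$ is divisible by $f_C$, that is, $[Y_i,L_C]=\la_i^CT_C$ for some operator $T_C$. Then $[Y_i,K_j]=\sum_C\la_i^C\la_j^CT_C/f_C$ is symmetric in $i,j$.
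\end{proof}

\subsection{A formula for the identity element}
Let $\Gamma$ be the critical scheme of $\Phi$ with respect to $t$, in the space of all pairs $(z,t)$. Its fiber over $z$ has coordinate ring $A(z)$. The formula $z_j=a_j/p_j-g_j(t)$ identifies $\Gamma$ with $(E\cap(\C^\times)^n)\times\C^k$. As in \cite{V3}, the equations $a_j=p_jf_j$ give the relations
\begin{equation}\label{rel}
y=|a|,\qquad\rho_C=f_C\,p_C\qquad\text{on }\Gamma .
\end{equation}
Since $\PP_{k+1}=0$, Lemma \ref{Y} also gives
\begin{equation}\label{mult}
p_jh=\sum_C\la^C_j\,p_C\,h_C,\qquad h\in\PP_k .
\end{equation}
Together these recover the known equality $p_jh=K_jh$ in $A(z)$ for $h\in\PP_k$, $z\notin\Delta$.

For $r<k$ the operator $\Theta=Y\La^{-1}:\PP_r\to\PP_{r+1}$ is defined and is linear in $z$. Put $q(z)=\Theta^k1\in\PP_k$.

\begin{thm}\label{one}
For $h\in\PP_r$ and every $z\in\C^n$ we have $h=\Theta^{k-r}h$ in $A(z)$. The formula
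\begin{equation}\label{oneF}
\{1\}(z)=(-1)^k\si^{-1}q(z)
\end{equation}
holds for all $z\notin\Delta$, and for all $z\in\Delta$ such that the weights are unbalanced for $\A(z)$.
\end{thm}

\begin{proof}
By \eqref{rel}, $Yh=|a|h-Nh=\La h$ on $\Gamma$ for all $h\in\PP$. Hence $\Theta h=h$ on $\Gamma$ for $h\in\PP_r$, $r<k$. This proves the first statement. In particular $q(z)=1$ in $A(z)$.

By Theorem \ref{alpha}, it remains to check that $\si^{-1}q(z)\in W^k(z)$ for $z\in\Delta$. For $z\notin\Delta$, both sides of the equality
\begin{equation}\label{Kq}
K_jq=\Theta^{k-1}p_j
\end{equation}
lie in $\PP_k$ and represent $p_j$, so the equality holds. Thus $K_jq$ has no poles, and $L_Cq(z)=0$ whenever $f_C(z)=0$. The operator $L_C$ preserves $\Sing V$, so $L_C\si^{-1}q(z)=0$ for such $z$. This means that $(\si^{-1}q(z))_C=0$.
\end{proof}

\subsection{Conjectures B and C}

\begin{lem}\label{flat}
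For $h\in R_k$ the following conditions are equivalent on any ball in $\C^n-\Delta$.
\begin{enumerate}
\item[(a)] $h\in\PP_k$.
\item[(b)] The form $\sum_j(p_jh,p_B)_z\,dz_j$ is closed for every basis $B$.
\item[(c)] The vector $\alpha(z)(h)$ does not depend on $z$.
\end{enumerate}
\end{lem}

\begin{proof}
If (a) holds, then $p_jh=K_jh$. By \eqref{pair}, the form in (b) is then a combination of the forms $df_C/f_C$ with constant coefficients.

Assume (b). Rescaling $(z,t)$ shows that $(h',1)_z$ is homogeneous of degree $2k-m$ for $h'\in R_m$. So the form in (b) has zero Lie derivative along the Euler field $\sum z_j\der_j$. By Cartan's formula, its contraction with that field is constant. By \eqref{rel}, the contraction equals $|a|(h,p_B)_z$. This gives (c).

Assume (c). Then there is $h'\in\PP_k$ such that $h=h'$ in $A(z)$ for all $z$ in the ball. The part of $\Gamma$ over the ball is open, and it is nonempty because $A(z)\ne0$. Its image in $E$ is open, so $h=h'$ in $R$.
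\end{proof}

\begin{thm}\label{main}
For every family and all unbalanced weights, Conjecture A holds. Each of Conjectures B and C holds if and only if the family is generic.
\end{thm}

\begin{proof}
Conjecture A follows from \eqref{oneF}. For generic families, Conjectures B and C are Theorems 6.18 and 6.20 of \cite{V2}.

Let $C$ be a small circuit and $j\in C$. No basis is contained in $C$. Hence all elements of $\PP_k$ vanish at the point $\la^C$, while $p_j^k$ does not. So $p_j^k\notin\PP_k$.

If Conjecture C holds on some ball, then the form in Lemma \ref{flat}(b) for $h=p_j^k$ is the differential of $(-1)^k\der_j^k\der_B\tilde P$. If Conjecture B holds, then induction on $r\le k$ gives
\[
\der_j^r\{1\}=\frac{k(k-1)\cdots(k-r+1)}{|a|^r}\,\alpha(z)(p_j^r).
\]
For $r=k$ the left side is constant by \eqref{oneF}, so Lemma \ref{flat}(c) holds for $h=p_j^k$. In both cases $p_j^k\in\PP_k$, a contradiction.
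\end{proof}

\section{Conformal blocks}\label{S4}

\subsection{Polynomial flat sections}
In this section we identify $\Sing V$ with $\PP_k$ by means of $\si$. Let $0\le r<k$ and $\kappa=|a|/(k-r)$. Call the weights {\it nonresonant} if $a(G)\ne l\kappa$ whenever $1\le l<k-r$ and $G$ is a cyclic flat of rank at most $r+l$. For such weights and $h\in\PP^-_r$, Lemma \ref{lap}(iii) allows us to define
\[
u_0=h,\qquad u_l=(l\kappa-N)^{-1}Yu_{l-1}\quad(1\le l<k-r),\qquad I_h=Yu_{k-r-1}.
\]
Then $I_h$ is a homogeneous polynomial in $z$ of degree $k-r$ with values in $\PP_k$.

\begin{thm}\label{blocks}
For every family with nonresonant weights and every $h\in\PP^-_r$, the section $I_h$ satisfies \eqref{B}.
\end{thm}

\begin{proof}
Put $\mathcal D_j=\kappa\der_j-K_j$ and $u_{-1}=0$. We prove by induction that $\mathcal D_ju_l=Y_ju_{l-1}$ for $l<k-r$. For $l=0$ this holds because all $h_C$ vanish.

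Assume it for $l-1$, where $1\le l\le k-r$. By Lemma \ref{Y},
\[
\mathcal D_jY_iu_{l-1}=Y_iY_ju_{l-2}+[Y_i,K_j]u_{l-1}
\]
is symmetric in $i,j$. Since $u_{l-1}$ has degree $l-1$ in $z$, we get
\[
\mathcal D_jYu_{l-1}=\kappa Y_ju_{l-1}+\sum_iz_i\mathcal D_iY_ju_{l-1}=(l\kappa-N)Y_ju_{l-1}.
\]
If $l<k-r$, we apply $(l\kappa-N)^{-1}$, which commutes with $\mathcal D_j$, and obtain the claim for $l$. If $l=k-r$, the right side is zero, because $N=|a|$ on $\PP_k$.
\end{proof}

For a generic family the weights are always nonresonant. In degrees below $k$ we have $\PP^-=R$, $N=0$ and $Y=y$. Hence $q=(y/|a|)^k$, and $I_h$ is a nonzero multiple of $h(\der)q$. In this case Theorem \ref{blocks} is Conjecture B.

\subsection{Four lines on the plane}
Let $g_1=g_2=t_2$, $g_3=t_1$, $g_4=t_1+t_2$. Then $p_3=-p_4=p_1+p_2$ and $y=x_1p_1+x_2p_2$, where $x_i=z_i+z_3-z_4$. We have $Np_1=-Np_2=a_2p_1-a_1p_2$, and $Yp_i=x_ip_ip_3$ for $i=1,2$. Therefore
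\[
c\,Y(c-N)^{-1}y=p_3\Big(x_1^2p_1+x_2^2p_2+\frac{(x_1-x_2)(a_2x_1p_1-a_1x_2p_2)}{c-a_1-a_2}\Big).
\]
For $c=|a|$ this is $|a|^2$ times the identity element. For $c=|a|/2$ it is a flat section with $\kappa=|a|/2$. The two differ in the term that comes from the parallel lines.

\subsection{Positive weights}
Call a function of $z$ {\it invariant} if it does not change under the translations $z_j\mapsto z_j+g_j(x)$, $x\in\C^k$. The functions $f_C$ and the matrix elements of $Y$ are invariant. The ring $R$ acts on invariant functions by $p_j\mapsto\der_j$. For $v\in V$ put
\begin{equation}\label{Dv}
D_v=\sum_Bv(e_B)\,d_B\,\der_B .
\end{equation}
On invariant functions $D_v=(\si v)(\der)$.

Let all $a_j$ be positive. Then $S(u,\bar v)$ is a positive definite Hermitian form on each $V^l$. For an operator $X$ on $V^l$, define the operator $\Psi(X)=\sum_j\eps_jX\iota_j$ on $V^{l+1}$. We have
\begin{equation}\label{Psi}
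S(\Psi(X)u,v)=\sum_ja_jS(X\iota_ju,\iota_jv).
\end{equation}

\begin{lem}\label{pos}
Let $\varphi_0,\dots,\varphi_{k-1}$ be real polynomials such that $\varphi_l(N)$ is positive semidefinite on $V^l$. Put
\[
w_0=1,\quad w_{l+1}=Y\varphi_l(N)w_l,\qquad X_0=1,\quad X_{l+1}=\Psi(\varphi_l(N)X_l).
\]
Then $D_vw_k=\si X_kv$ for $v\in V$. The operator $X_k$ preserves $\Sing V$ and is positive semidefinite. It is positive definite if all $\varphi_l(N)|_{V^l}$ are.
\end{lem}

\begin{proof}
Call an operator $X$ on $V^l$ {\it admissible} if it is real and symmetric, preserves every $V_G$, and, in case $l>0$, satisfies $Xd=dX'$ for some admissible $X'$ on $V^{l-1}$.

For admissible $X$ we have $\delta X=X'\delta$ by symmetry. So $X$ preserves $\ker\delta$ and commutes with $d\delta$. By \eqref{LF}, $\La|_{V_G}$ is the sum of a scalar and a diagonal block of $d\delta$. Hence $X$ commutes with $N$. By induction on $l$, the operator $\varphi(N)X$ is admissible for every real polynomial $\varphi$.

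Next we show, by induction on $l$, that $\Psi(X)$ is admissible. It is real and symmetric and preserves every $V_G$. For independent $I$ with closure $G$,
\[
\Psi(X)\,dF_I=\sum_{j\notin G}\eps_jXF_I-\sum_{j\in I}\eps_jX\sum_{i\notin G}\eps_i\iota_jF_I .
\]
The first sum is $dXF_I$. In the second we may add the terms with $i\in G$, since then $\eps_i\iota_jF_I\in V_G$ and $\eps_jV_G=0$. Using $Xd=dX'$ and $\eps_jd=-d\eps_j$, we get $\Psi(X)d=d(X+\Psi(X'))$. For $l=0$ the last term is absent.

Thus all $X_l$ are admissible. As $X_l$ commutes with $\varphi_l(N)$, the positivity statements follow from \eqref{Psi} by induction.

Finally, we claim that $d_I\der_Iw_l=\si X_lF_I$ for independent $I$ with $|I|=l$. This is clear for $l=0$. If $|I|=l+1$, then $\der_Iw_{l+1}=\sum_{j\in I}Y_j\varphi_l(N)\der_{I-j}w_l$. By Lemma \ref{Y}, on $V_{\cl(I-j)}$ we have $\si\eps_j=(d_{j,I-j}/d_{I-j})\,Y_j\si$. These two formulas give the induction step.
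\end{proof}

\begin{cor}\label{nonzero}
For a connected family and generic weights, the flat section $I_1$ at $\kappa=|a|/k$ is not zero.
\end{cor}

\begin{proof}
The section is rational in $a$, so one example suffices. Let $a_j$ be the fraction of bases that contain $j$. Then $a_j>0$ and $\kappa=1$. Since $M$ is connected, $a(G)<\rk G$ for every flat $G\ne\emptyset,J$. By Lemma \ref{lap}(iii), $l-N$ is positive definite on $V^l$ for $1\le l<k$. Apply Lemma \ref{pos} with $\varphi_0=1$ and with polynomials $\varphi_l$ such that $\varphi_l(N)=(l-N)^{-1}$ on $V^l$. It gives $D_vI_1\ne0$ for every nonzero $v\in\Sing V$.
\end{proof}

A related nonvanishing result in twisted cohomology is used in \cite{XY}.

\subsection{Flatness of the identity element}

\begin{thm}\label{first}
Let the weights be positive. Let $J_1,\dots,J_m$ be the connected components of $M$, of ranks $k_1,\dots,k_m$. Then $\{1\}$ satisfies \eqref{B} with $r=0$ if and only if every factor of the family is generic and $a(J_1)/k_1=\dots=a(J_m)/k_m$.
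\end{thm}

The equations are algebraic conditions on $a$. So for a non-generic family they fail for all complex weights outside a proper algebraic set.

\begin{proof}
The space $\PP_k$ is the tensor product of the corresponding spaces of the factors, and $q=q_1\cdots q_m$. For $j\in J_i$ the equation reads $(|a|/k)\der_jq_i=K_jq_i$. Multiplying by $z_j$ and summing over $J_i$, we get $a(J_i)/k_i=|a|/k$. If these equalities hold, the equations become those of the factors, and they hold for generic factors. It remains to derive a contradiction when the equations hold for a connected family with a small circuit.

{\it Step 1.} In the ring of invariant polynomials consider the ideal generated by all $f_C^{\,s_C}$. We write $\equiv$ for congruence modulo this ideal. Put $y_r=Y^r1$. Since $(y^r)_C$ is divisible by $f_C^{\,s}$, induction gives $y_r\equiv y^r$. Hence $Ny_r\equiv0$ and $\Theta^r1\equiv|a|^{-r}y_r$. Therefore
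\[
\der_jq=\sum_{r=0}^{k-1}\Theta^{k-1-r}Y_j\La^{-1}\Theta^r1\equiv\sum_{r=0}^{k-1}A_r,\qquad A_r=|a|^{-r-1}\Theta^{k-1-r}Y_jy_r .
\]
By \eqref{Kq}, $K_jq=|a|A_0$.

For $1\le r<k$ put $Z_r=\Theta^{k-r}Ny_r$. Since the $Y_i$ commute,
\[
\der_jy_r=rY_jy_{r-1},\qquad Y_jy_r=\Theta(|a|-N)Y_jy_{r-1}.
\]
The first equality and $Ny_r\equiv0$ give $\der_jZ_r\equiv r\,\Theta^{k-r}NY_jy_{r-1}$. The second then gives $A_r-A_{r-1}\equiv-r^{-1}|a|^{-r-1}\der_jZ_r$. Summing, we obtain
\begin{equation}\label{defect}
\der_jq-\frac k{|a|}K_jq\equiv-\sum_{r=1}^{k-1}c_r\,\der_jZ_r,\qquad c_r=\frac{k-r}{r\,|a|^{r+1}}>0 .
\end{equation}

{\it Step 2.} Let $h\in\PP^-_{k-1}$. We show that $\nabla_C^{s-1}h=0$ for every small circuit $C$.

If $\psi$ is an invariant homogeneous polynomial of degree $k-1-s$, then $h(\der)(f_C^{\,s}\psi)=(\nabla_C^{\,s}h)(\der)\psi=0$. So $h(\der)$ annihilates the part of degree $k-1$ of our ideal. By Theorem \ref{zon}(i), $p_jh\in\PP_k$. Write $p_jh=\si v$ with $v\in\Sing V$. The left side of \eqref{defect} is zero by assumption, so applying $h(\der)$ gives $\sum_rc_rD_vZ_r=0$.

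Each $Z_r$ has the form $w_k$ of Lemma \ref{pos}, with $\varphi_l(N)$ equal to $1$ for $l<r$, to $\La^{-1}N$ for $l=r$, and to $\La^{-1}$ for $l>r$. These operators are positive semidefinite by Lemma \ref{lap}(iii). Let $X^{(r)}$ be the corresponding operator $X_k$. The vector $\sum_rc_rX^{(r)}v$ is singular and is annihilated by $\si$, so it is zero. By positivity, $S(X^{(r)}v,\bar v)=0$ for every $r$.

We have $X^{(k-1)}=(k-1)!\,\Psi(\La^{-1}N)$. By \eqref{Psi}, $N\iota_iv=0$ for all $i$. By Lemma \ref{lap}(i), $(\iota_iv)_C=0$ for all $i$ and $C$. If $C$ is small, then $v_C$ has positive degree, and so $v_C=0$. By \eqref{sigC},
\[
0=\nabla_C^{\,s}(p_jh)=s\la_j^C\,\nabla_C^{s-1}h .
\]
Taking $j\in C$ proves the statement.

{\it Step 3.} Let $h\in\PP^-_{k-1}$ and $\ell\in R_1$, and let $\nabla$ be the derivative along any vector of $E$. Then $\nabla_C^{\,s}(\ell\,\nabla h)=0$ for all $C$. For small $C$ this follows from Step 2, and for the other circuits from $s=k$. Hence $\PP^-_{k-1}$ is a submodule of the irreducible $\mathfrak{gl}(E)$-module $R_{k-1}$. It is nonzero, as $M$ is connected. So $\PP^-_{k-1}=R_{k-1}$. But $\nabla_C^{\,s}p_j^{k-1}\ne0$ if $C$ is small and $j\in C$. This is the required contradiction.
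\end{proof}

\section{Potentials of an arbitrary arrangement}\label{S5}

\subsection{Potentials on a stratum}
Now let $a\in\C^n$ and $z^0\in\C^n$ be arbitrary. Put $W^r=W^r(z^0)$ and $\Sing W=\Sing W(z^0)$. Let $\mathfrak C$ be the set of circuits with $f_C(z^0)\ne0$, and put
\[
K_j^0(z)=\sum_{C\in\mathfrak C}\frac{\la^C_j}{f_C(z)}L_C .
\]
These objects depend only on the stratum of $z^0$, that is, on $\mathfrak C$. For a vector $\xi$ tangent to the stratum, $\sum\xi_jK_j^0$ is the Gauss-Manin operator of the family over the stratum, see \cite{V1}. Recall the operators $D_v$ of \eqref{Dv}. They do not depend on the weights.

\begin{thm}\label{pot}
Assume that $\Sing W\cap dW^{k-1}=0$. Then $W^k=\Sing W\oplus dW^{k-1}$. Let $\pi$ be the projection to the first summand.
\begin{enumerate}
\item[(i)] There are invariant homogeneous polynomials $\Pi$ and $Q_C$ of degree $2k$ such that, with $Q=\sum_{C\in\mathfrak C}Q_C\log f_C$, we have
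\[
S(\pi u,\pi v)=D_uD_v\Pi,\qquad S(K_j^0(z)\pi u,\pi v)=\der_jD_uD_vQ(z)
\]
for all $u,v\in W^k$ and $j\in J$.
\item[(ii)] The assumption holds under condition \eqref{U}. It also holds if the weights are unbalanced for $\A(z^0)$. In the latter case, at every point $z$ of the stratum,
\[
(\si u,\si v)_z=(-1)^kD_uD_v\Pi,\qquad(p_j\,\si u,\si v)_z=(-1)^k\der_jD_uD_vQ(z).
\]
\end{enumerate}
\end{thm}

For $z^0\notin\Delta$ and unbalanced weights this is the theorem of \cite{PV}. Step 1 below is a recursive form of the construction of that paper. Its potentials have denominators $a(J-G)$, which may vanish even if the weights are unbalanced for $\A(z^0)$. Step 2 deals with these poles.

\subsection{Proof of Theorem \ref{pot}}
{\it Step 1.} Assume \eqref{U}. By induction on $k$ we construct invariant polynomials, rational in $a$, such that for all $u,v\in V$ and all circuits $C$,
\begin{equation}\label{PQ}
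D_uD_v\Pi=S(\pi u,\pi v),\qquad\der_jD_uD_v(Q_C\log f_C)=\frac{\la_j^C}{f_C}\,S(L_C\pi u,\pi v).
\end{equation}
In the induction the minors $d_B$ may be taken with respect to any volume form. For $k=0$ there is one nonzero number $d_\emptyset$, and we put $\Pi=d_\emptyset^{-2}$.

Let $C=(i_0,\dots,i_s)$ be a circuit. If $G$ is a cyclic flat of $M/C$, then $G\cup\cl C$ is a cyclic flat of $M$. So $M/C$ satisfies \eqref{U}. The numbers $d_U^C$ are its maximal minors for a suitable volume form. Choose a point $x(z)\in\C^k$, linear in $z_{i_1},\dots,z_{i_s}$, at which $f_{i_1},\dots,f_{i_s}$ vanish. Let $\Pi_C(z)$ be the polynomial $\Pi$ of $M/C$ evaluated at the numbers $f_j(z,x(z))$, $j\notin\cl C$. A translation of $z$ changes these numbers by a translation for $M/C$, so $\Pi_C$ is invariant. Put
\begin{equation}\label{rec}
Q_C=\frac{a_C}{\la_C^2}\,\frac{f_C^{2s}}{(2s)!}\,\Pi_C,\qquad\Pi=\frac1{|a|}\sum_CQ_C .
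\end{equation}

Let $\psi$ be a function of one variable. The product $\psi(f_C)\Pi_C$ does not depend on $z_j$ for $j\in\cl C-C$. It is a polynomial of degree at most $2(k-s)$ in the variables $z_j$, $j\notin\cl C$. Every basis has at least $k-s$ elements outside $\cl C$. Hence $\der_B\der_{B'}$ annihilates the product unless each of $B,B'$ has the form $(C-i_l,U)$ with $U$ a basis of $M/C$. In that case the derivatives in the variables outside $\cl C$ reduce $\Pi_C$ to a constant. We also have
\[
d_{C-i_l,U}\,\der_{C-i_l}\psi(f_C)=(-1)^l\la_C\,d_U^C\,\psi^{(s)}(f_C).
\]
By the induction hypothesis,
\[
D_uD_v\big(\psi(f_C)\Pi_C\big)=\la_C^2\,\psi^{(2s)}(f_C)\,S\big(\pi(u_C),\pi(v_C)\big).
\]
Lemma \ref{lap}(i) gives $\pi(u_C)=(\pi u)_C$ and $a_CS((\pi u)_C,(\pi v)_C)=S(L_C\pi u,\pi v)$. Taking $\psi(f)=f^{2s}\log f$, we obtain the second formula in \eqref{PQ}. Taking $\psi(f)=f^{2s}$, we obtain $D_uD_vQ_C=S(L_C\pi u,\pi v)$. Since $N=|a|$ on $\Sing V$, the first formula follows.

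{\it Step 2.} Assume only that $\Sing W\cap dW^{k-1}=0$. For small $\tau\ne0$ the weights $a_j+\tau$ satisfy \eqref{U}. Let $\delta_\tau$, $\pi_\tau$ be the corresponding operators. The spaces $W^r$ and the differential $d$ do not depend on $\tau$. For $v\in W^k$, the formula $\pi=1-d\La^{-1}\delta$ shows that
\[
\pi_\tau v=v-v_\tau,\qquad v_\tau\in dW^{k-1},\qquad\delta_\tau v_\tau=\delta_\tau v .
\]
By assumption $\delta_0$ is injective on $dW^{k-1}$. So the restriction of $\delta_\tau$ to this space has a left inverse holomorphic near $\tau=0$. Hence $v_\tau$ is holomorphic at $0$, and $v-v_0\in\Sing W$. This proves the decomposition of $W^k$ and shows that $\pi_\tau v\to\pi v$.

Take $u,v\in W^k$ in \eqref{PQ}. The right sides are holomorphic at $\tau=0$, and the operators $D_u$, $D_v$ do not depend on $\tau$. So the constant terms of the Laurent expansions of $\Pi$ and $Q_C$ in $\tau$ satisfy \eqref{PQ} for the weights $a$. Summing over $C\in\mathfrak C$ proves (i).

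{\it Step 3.} Under \eqref{U} we have $\Sing V\cap dV^{k-1}=0$. If the weights are unbalanced for $\A(z^0)$, then $S$ is nondegenerate on $\Sing W$, which is orthogonal to $dW^{k-1}$. So the assumption holds in both cases.

Let $z$ lie in the stratum and $u\in W^k$. Then $\si u=\si\pi u$, and $(\si u)_C=0$ for $C\notin\mathfrak C$ by \eqref{sigC}. Formulas \eqref{mult} and \eqref{rel} give $p_j\,\si u=\si K_j^0\pi u$ in $A(z)$. Now (ii) follows from \eqref{pair} and (i). \qed

\medskip
The next statement shows that, off the discriminant, the space of operators $D_u$ cannot be enlarged.

\begin{cor}
Let the weights be unbalanced for $z\notin\Delta$, and let $h$ be a homogeneous polynomial of degree $k$ in $n$ variables. The system
\[
\der_j\,h(\der)\,\der_BQ=(-1)^k(p_jh,p_B)_z,\qquad j\in J,\quad B\text{ a basis},
\]
has a local solution $Q$ on $\C^n-\Delta$ if and only if $h|_E\in\PP_k$.
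\end{cor}

\begin{proof}
The condition is necessary by Lemma \ref{flat}. If $h|_E=\si u$, then $h(\der)=D_u$ on invariant functions, and Theorem \ref{pot} gives a solution.
\end{proof}

\subsection{Gaudin model}
Let $\mathfrak g$ be a simple Lie algebra with an invariant form $(\,,\,)$ that is positive on the real span of the roots. Let $\Omega$ be its Casimir tensor. Let $\mathbb L$ be the tensor product of finite-dimensional irreducible modules with highest weights $\nu_1,\dots,\nu_m$, $m\ge2$, and let $S_{\mathbb L}$ be the tensor Shapovalov form. Fix simple roots $\beta_1,\dots,\beta_k$, not necessarily distinct, such that $\mu=\sum\nu_s-\sum\beta_i$ is dominant. (Otherwise there are no singular vectors of weight $\mu$.) The reduced Gaudin Hamiltonians
\[
H_s(x)=\sum_{s'\ne s}\frac{\Omega^{(s,s')}-(\nu_s,\nu_{s'})}{x_s-x_{s'}},\qquad s=1,\dots,m,
\]
act on the space $\Sing\mathbb L[\mu]$.

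Consider the family in $\C^k$ formed by the hyperplanes $t_i+z_{is}=0$ of weights $-(\beta_i,\nu_s)$ and the hyperplanes $t_i-t_l+z'_{il}=0$, $i<l$, of weights $(\beta_i,\beta_l)$. Let $z(x)$ be the point with $z_{is}=-x_s$ and $z'_{il}=0$. For distinct $x_1,\dots,x_m$ these points lie in one stratum. Let $W^r$ be its flag spaces.

We recall the results of \cite[Sections 5--7]{SV} on this stratum. Let $\mathbb M$ be the tensor product of the Verma modules with highest weights $\nu_s$ over the Lie algebra without Serre relations. Let $w\mapsto[w]$ be the natural surjection $\mathbb M\to\mathbb L$. The permutations of the $t_i$ that preserve the labels $\beta_i$ act on $W^k$. There is an isomorphism $\eta$ of $\mathbb M[\mu]$ onto the skew-invariant part of $W^k$, independent of $x$, with the following properties.
\begin{itemize}
\item It maps the singular vectors onto the skew-invariant part of $\Sing W$, and the sum of the images of the lowering operators onto the skew-invariant part of $dW^{k-1}$.
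\item There is a constant $c\ne0$ such that for singular $w,w'$,
\begin{gather*}
S_{\mathbb L}([w],[w'])=c\,S(\eta w,\eta w'),\\
S_{\mathbb L}(H_s(x)[w],[w'])=-c\sum_{i=1}^kS\big(K^0_{is}(z(x))\,\eta w,\eta w'\big).
\end{gather*}
\end{itemize}

For $w\in\mathbb M[\mu]$, let $v_w$ be the orthogonal projection of $[w]$ to $\Sing\mathbb L[\mu]$. As $w$ runs over the monomial basis, these vectors span $\Sing\mathbb L[\mu]$.

\begin{cor}\label{gaudin}
The weights of this family satisfy \eqref{U}, so that $\Pi$ and $Q$ are given by \eqref{rec}. For all $w,w'\in\mathbb M[\mu]$ we have
\begin{gather*}
S_{\mathbb L}(v_w,v_{w'})=c\,D_{\eta w}D_{\eta w'}\Pi,\\
S_{\mathbb L}(H_s(x)v_w,v_{w'})=c\,\frac{\der}{\der x_s}\Big((D_{\eta w}D_{\eta w'}Q)(z(x))\Big).
\end{gather*}
\end{cor}

\begin{proof}
The matroid $M$ is that of the complete graph on $\{0,1,\dots,k\}$, with each edge at $0$ repeated $m$ times. A flat $G\ne J$ consists of the edges inside the blocks of a partition $B_0,B_1,\dots,B_h$ of the vertices, where $0\in B_0$ and $h\ge1$. Put $\gamma_l=\sum_{i\in B_l}\beta_i$ for $l\ge1$, and $\gamma=\gamma_1+\dots+\gamma_h$. The edges leaving $B_0$ have total weight $-(\mu+\gamma,\gamma)$. Hence
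\[
a(J-G)=-(\mu+\gamma,\gamma)+\sum_{l<l'}(\gamma_l,\gamma_{l'})
=-(\mu,\gamma)-\frac12(\gamma,\gamma)-\frac12\sum_{l=1}^h(\gamma_l,\gamma_l)<0,
\]
since $\mu$ is dominant. This is \eqref{U}.

The decomposition $W^k=\Sing W\oplus dW^{k-1}$ is invariant under the permutations. So $w_0=\eta^{-1}\pi\eta w$ is singular, and $w-w_0$ lies in the sum of the images of the lowering operators. Therefore $[w_0]=v_w$. Both formulas now follow from Theorem \ref{pot}(i).
\end{proof}

For vector representations of $\mathfrak{sl}_N$ this gives potentials of the kind expected in \cite{MV}. As in that paper, they depend on more variables than the Hamiltonians do. Here there is one variable for each hyperplane.

\end{document}
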